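\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ri}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sa}{{\rm sa}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lev}{\mathrm{lev}}

\title[Normal subgroups of unitary groups by averaging]{Normal subgroups of unitary groups of $C^*$-algebras: a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

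\begin{document}

\begin{abstract}
Building on work of Robert, Ando and Doucha used perfect ideals to classify the closed normal subgroups of two groups attached to a unital $C^*$-algebra $A$: the identity component $U_A$ of the unitary group, and the group $V_A$ of approximately inner automorphisms that it induces. We give a short self-contained proof which treats both groups at once. It rests on the fact that, for an automorphism $\phi$, the ranges of $\phi-\id$ and $(\phi-\id)^2$ have the same closure. The structure theory of Lie ideals, the Baker--Campbell--Hausdorff formula and quasicentral approximate units are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Every closed ideal of a unital $C^*$-algebra gives rise to closed normal subgroups of its unitary group, and it is natural to ask whether these account for all of them. For a long time this was studied under hypotheses that give the algebra a matrix-like structure. Robert \cite{Rob19} removed such hypotheses by passing from normal subgroups to Lie ideals, and thereby settled a conjecture of Elliott and R{\o}rdam \cite{ER93}. Ando and Doucha \cite{AD} then showed that the ideals which parametrize Robert's description without repetition are the \emph{perfect} ones, that is, those with no characters.

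Our aim is to prove their theorem directly. Let $A$ be a unital $C^*$-algebra and $I\subseteq A$ a closed two-sided ideal, possibly $A$ itself. Let $U_I$ be the identity component of the group of unitaries in $1+I$, let $CU_I$ be its closed commutator subgroup, and let $V_I$ be the point-norm closure of $\Ad(U_I)$ in $\Aut(A)$. Let $P_I$ send an element of $V_A$ to the automorphism it induces on $A/I$, and put
\[N_I=\{u\in U_A\mid uvu^*v^*\in I+\C1\text{ for all }v\in U_A\}.\]

\begin{thmx}[see Theorems~\ref{thm:U} and~\ref{thm:V}]\label{thm:A}
Let $A$ be a unital $C^*$-algebra.
\begin{enumerate}
\item The maps $I\mapsto CU_I$ and $I\mapsto V_I$ are bijections from the perfect ideals of $A$ onto the topologically perfect closed normal subgroups of $U_A$ and of $V_A$, respectively.
\item A closed subgroup $H$ of $U_A$, respectively of $V_A$, is normal if and only if
\[CU_I\le H\le N_I,\quad\text{respectively}\quad V_I\le H\le\ker(P_I),\]
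for some perfect ideal $I$. This ideal is unique.
\end{enumerate}
\end{thmx}

This is Theorem A of \cite{AD} in its precise form, which consists of Theorems 4.5, 4.9, 5.2 and Corollary 5.6 there. (The introduction of \cite{AD} prints $U_I$ where its Theorem 4.5 has $CU_I$. The example $I=A=M_2(\C)$ shows that $CU_I$ is meant.)

The proof in \cite{AD} quotes most of \cite[Section 3]{Rob19}, which in turn has three main ingredients. The lower bound on $H$ comes from a theorem of Bre\v{s}ar, Kissin and Shulman on Lie ideals \cite[Theorem 5.27]{BKS08}. The shortest proof of that theorem known to us \cite[Theorem 1.5]{Rob16} depends on a theorem of Herstein on semiprime rings \cite{Her70}. The normality of all groups between the two bounds comes from the Baker--Campbell--Hausdorff formula and the equality $I\cap\overline{[A,A]}=\overline{[I,A]}$, which is proved with quasicentral approximate units. The perfectness of $CU_I$ comes from lifting square-zero elements and a commutator computation of de la Harpe and Skandalis \cite{HS84}. The groups $U_A$ and $V_A$ are then classified separately.

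We replace all three ingredients by one observation. If $\phi$ is an automorphism and $\delta=\phi-\id$, then a Ces\`aro average shows that
\begin{equation}\label{eq:star}
\delta(A)\subseteq\overline{\delta^2(A)}.\tag{$*$}
\end{equation}
Each inclusion of $\delta(A)$ in a closed subspace that we need is easy for $\delta^2(A)$, and \eqref{eq:star} removes the square. Apart from basic $C^*$-algebra theory, the proof for $U_A$ uses only the Trotter product formula. For $V_A$ we also use the Hahn--Banach theorem and the polar decomposition of a normal functional.

Several ideas are borrowed. The ideal attached to a subgroup, and the use of Trotter's formula to pass between additive and multiplicative commutators, are from \cite{Rob19}. The subalgebra $T$ in Proposition~\ref{prop:main} is a device of Herstein \cite[Chapter 1]{Her69}. The computation in Lemma~\ref{lem:average}(2) adapts one he made for derivations \cite[Theorem 1]{Her78}, and its conclusion has an analogue for Lie ideals in \cite[Theorem 1.5]{Rob16}. The average behind \eqref{eq:star} is the one in the mean ergodic theorem. Our contribution is the reduction of Theorem~\ref{thm:A} to \eqref{eq:star}. No result of the papers just mentioned is assumed.

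Section~\ref{sect2} sets up a common notation for the two groups, and Section~\ref{sect3} contains the argument that they share. Sections~\ref{sect4} and~\ref{sect5} finish the proof of Theorem~\ref{thm:A} for $U_A$ and $V_A$. Section~\ref{sect6} is a supplement with short derivations of Theorems B and C of \cite{AD}.

\section{Preliminaries and notation}\label{sect2}

Throughout, $A$ is a unital $C^*$-algebra, and ideals are closed and two-sided.

\subsection{Commutators and ideals}
For $X,Y\subseteq A$, we write $\Id(X)$ for the ideal generated by $X$, $X_\sa$ for the set of self-adjoint elements of $X$, and $[X,Y]$ for the linear span of the elements $[x,y]=xy-yx$ with $x\in X$, $y\in Y$. For subsets of a group, $(X,Y)$ is the subgroup generated by the elements $(x,y)=xyx^{-1}y^{-1}$. A closed subgroup $H$ is \emph{topologically perfect} if $H=\overline{(H,H)}$.

The largest commutative quotient of an ideal $I$ is $I/\Id([I,I])$, so $I$ is perfect if and only if $I=\Id([I,I])$. Since every ideal $I$ is spanned by squares, the identity
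\begin{equation}\label{eq:cyclic}
[xy,a]=[x,ya]+[y,ax]
\end{equation}
shows that $[I,A]=[I,I]$.

\subsection{The groups $U_A$ and $V_A$}
The letter $G$ stands for either $U_A$, with the norm topology, or $V_A$, with the point-norm topology. For $x\in A_\sa$ and $g\in G$, define $E(x)\in G$ and $\alpha_g\in\Aut(A)$ by
\begin{align*}
E(x)&=e^{\ri x}, & \alpha_g&=\Ad(g) &&\text{if }G=U_A,\\
E(x)&=\Ad(e^{\ri x}), & \alpha_g&=g &&\text{if }G=V_A.
\end{align*}
In both cases $E$ is continuous, $gE(x)g^{-1}=E(\alpha_g(x))$, and the Trotter product formula holds:
\[E(x+y)=\lim_{n\to\infty}\big(E(x/n)E(y/n)\big)^n.\]

Put $\delta_g=\alpha_g-\id$. Each $\delta_g(x)$ is a limit of elements $uxu^*-x=[ux,u^*]=u[x,u^*]$ with $u$ unitary. Hence, for every ideal $I$ and every $x\in A$,
\begin{equation}\label{eq:inner}
\delta_g(I)\subseteq\overline{[I,I]}\qquad\text{and}\qquad\delta_g(x)\in\Id([x,A]).
\end{equation}
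In particular $G$ preserves every ideal $I$. We therefore have three closed normal subgroups $C_I\le G_I\le Z_I$ of $G$:
\begin{itemize}
\item $G_I$ is the closed subgroup generated by $E(I_\sa)$. It equals $U_I$ or $V_I$, and $G_A=G$.
\item $C_I=\overline{(G_I,G_I)}$.
\item $Z_I=\{g\in G\mid\delta_g(A)\subseteq I\}$ is the kernel of the action of $G$ on $A/I$.
\end{itemize}

\begin{definition}
The \emph{level} of a subgroup $H\le G$ is the smallest ideal $I$ with $H\le Z_I$, namely
\[\lev(H)=\Id(\{\delta_h(x)\mid h\in H,\ x\in A\}).\]
\end{definition}

\section{First results}\label{sect3}

Everything in this section applies to both choices of $G$.

\subsection{Averaging an automorphism}

\begin{lemma}\label{lem:average}
Let $\phi\in\Aut(A)$ and $\delta=\phi-\id$, and write $\delta^2=\delta\circ\delta$.
\begin{enumerate}
\item The inclusion \eqref{eq:star} holds: $\delta(A)\subseteq\overline{\delta^2(A)}$.
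\item The closed subalgebra $B$ generated by $\delta(A)$ is an ideal of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $x\in A$, the element $y_n=\frac1n\sum_{k=0}^{n-1}(x-\phi^k(x))$ lies in $\delta(A)$. Since $\phi$ is isometric,
\[\delta(y_n)=\delta(x)-\tfrac1n(\phi^n(x)-x)\longrightarrow\delta(x).\]

(2) Let $a\in A$ and $y\in\delta(A)$. Then $\phi(y)\in\delta(A)$, so
\[a\delta(y)=\delta(ay)-\delta(a)\phi(y)\in B,\qquad \delta(y)a=\delta(ya)-\phi(y)\delta(a)\in B.\]
By (1), $B$ contains $a\delta(A)$ and $\delta(A)a$, and hence $aB$ and $Ba$.
\end{proof}

\begin{corollary}\label{cor:level}
Let $H\le G$ have level $I$. Then $\delta_h(A)\subseteq\overline{[I,I]}$ for all $h\in H$. In particular, $I$ is perfect.
\end{corollary}
\begin{proof}
By \eqref{eq:inner}, $\delta_h^2(A)\subseteq\delta_h(I)\subseteq\overline{[I,I]}$. Apply \eqref{eq:star}.
\end{proof}

\subsection{Commutator subgroups}
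Let $K$ be a closed normal subgroup of $G$. By Trotter's formula,
\[\{x\in A_\sa\mid E(tx)\in K\text{ for all }t\in\R\}\]
is a closed real subspace of $A_\sa$. It is thus the self-adjoint part of its complex span, which is closed and which we denote by $L_K$.

\begin{lemma}\label{lem:trotter}
Let $H,K$ be closed normal subgroups of $G$, and let $g\in G$.
\begin{enumerate}
\item For $x,y\in A_\sa$, we have $x-y\in L_K$ if and only if $E(tx)K=E(ty)K$ for all $t\in\R$.
\item If $(g,H)\subseteq K$, then $\delta_g(L_H)\subseteq L_K$. Moreover, $(g,G)\subseteq K$ if and only if $\delta_g(A)\subseteq L_K$.
\item $[L_K,A]\subseteq L_K\cap\lev(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Read Trotter's formula in the Hausdorff group $G/K$. Applied to the sum $ty+t(x-y)$ it gives the forward implication, and applied to $tx+(-ty)$ it gives the converse.

(2) Let $x\in A_\sa$. By (1), $\delta_g(x)\in L_K$ if and only if $g$ commutes modulo $K$ with $E(tx)$ for all $t\in\R$. Both claims follow, the second because $E(A_\sa)$ generates a dense subgroup of $G$.

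(3) Let $x\in(L_K)_\sa$ and $a\in A$. As $E(tx)\in K$, the element $\delta_{E(tx)}(a)=e^{\ri tx}ae^{-\ri tx}-a$ lies in $L_K$ by (2), and in $\lev(K)$ by definition. Differentiate at $t=0$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:main}
Let $H,K$ be closed normal subgroups of $G$, and let $I=\lev(H)$. The following are equivalent:
\begin{enumerate}
\item $(H,H)\subseteq K$;
\item $[I,I]\subseteq L_K$;
\item $(H,G)\subseteq K$.
\end{enumerate}
If they hold, then $I\subseteq\lev(K)$.
\end{proposition}
\begin{proof}
(1)$\implies$(2) Let $h\in H$. Since $(h,G)\subseteq H$ and $(h,H)\subseteq K$, Lemma~\ref{lem:trotter}(2) gives
\[\delta_h^2(A)\subseteq\delta_h(L_H)\subseteq L_K.\]
So $\delta_h(A)\subseteq L_K$ by \eqref{eq:star}. The set $T=\{x\in A\mid[x,A]\subseteq L_K\}$ is a closed subalgebra by \eqref{eq:cyclic}, and it contains $L_K$ by Lemma~\ref{lem:trotter}(3). By Lemma~\ref{lem:average}(2), it contains $\Id(\delta_h(A))$. As $h$ varies, these ideals have closed linear span $I$. Thus $I\subseteq T$.

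(2)$\implies$(3) For $h\in H$, Corollary~\ref{cor:level} gives $\delta_h(A)\subseteq\overline{[I,I]}\subseteq L_K$. So $(h,G)\subseteq K$ by Lemma~\ref{lem:trotter}(2).

(3)$\implies$(1) is trivial.

Finally, assume (3) and let $h\in H$. By Lemma~\ref{lem:trotter}(2), \eqref{eq:inner} and Lemma~\ref{lem:trotter}(3), in this order,
\[\delta_h^2(A)\subseteq\delta_h(L_K)\subseteq\Id([L_K,A])\subseteq\lev(K).\]
So $\delta_h(A)\subseteq\lev(K)$ by \eqref{eq:star}.
\end{proof}

\subsection{Subgroups of a given level}
Let $I$ be a perfect ideal. Since $I\subseteq L_{G_I}$, Lemma~\ref{lem:trotter}(3) gives $[I,I]\subseteq\lev(G_I)\subseteq I$, so $G_I$ has level $I$. Proposition~\ref{prop:main}, with $H=G_I$ and $K=C_I$, now gives
\begin{equation}\label{eq:CI}
[I,I]\subseteq L_{C_I}\qquad\text{and}\qquad I\subseteq\lev(C_I).
\end{equation}

\begin{theorem}\label{thm:G}
A closed subgroup $H\le G$ is normal if and only if $C_I\le H\le Z_I$ for some perfect ideal $I$. In that case
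\[I=\lev(H)\qquad\text{and}\qquad\overline{(H,H)}=\overline{(H,G)}=C_I.\]
The map $I\mapsto C_I$ is a bijection from the perfect ideals of $A$ onto the topologically perfect closed normal subgroups of $G$.
\end{theorem}
\begin{proof}
Let $H$ be closed and normal. Its level $I$ is perfect by Corollary~\ref{cor:level}. Condition (2) of Proposition~\ref{prop:main} is the same for $H$ as for $G_I$. Hence the closed normal subgroups $\overline{(H,H)}$, $\overline{(H,G)}$ and $C_I$ are contained in exactly the same closed normal subgroups, and so they are equal. In particular $C_I\le H\le Z_I$.

Conversely, let $C_I\le H\le Z_I$ with $I$ perfect. By \eqref{eq:CI},
\[I\subseteq\lev(C_I)\subseteq\lev(H)\subseteq\lev(Z_I)\subseteq I,\]
so all three groups have level $I$. The first paragraph, applied to $Z_I$, gives $(H,G)\subseteq(Z_I,G)\subseteq C_I\subseteq H$. Thus $H$ is normal.

Taking $H=C_I$, we see that $C_I$ is topologically perfect and determines $I$. Any topologically perfect closed normal subgroup $H$ equals $\overline{(H,H)}=C_{\lev(H)}$.
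\end{proof}

\section{Normal subgroup structure of $U_A$}\label{sect4}

Let $G=U_A$. Then $C_I=CU_I$ by definition, and it remains to identify $Z_I$.

\begin{lemma}\label{lem:NI}
For every ideal $I$ we have $Z_I=N_I$.
\end{lemma}
\begin{proof}
If $u\in Z_I$ and $v\in U_A$, then $(u,v)=1+\delta_u(v)v^*\in1+I$. Conversely, let $u\in N_I$. For $x\in A_\sa$, differentiating $(u,e^{\ri tx})$ at $t=0$ gives $\delta_u(x)\in I+\C1$. Hence $\delta_u^2(A)\subseteq I$, and $u\in Z_I$ by \eqref{eq:star}.
\end{proof}

Theorem~\ref{thm:G} therefore becomes the part of Theorem~\ref{thm:A} that concerns $U_A$.

\begin{theorem}\label{thm:U}
A closed subgroup $H\le U_A$ is normal if and only if $CU_I\le H\le N_I$ for some perfect ideal $I$, which is then unique. The map $I\mapsto CU_I$ is a bijection from the perfect ideals onto the topologically perfect closed normal subgroups of $U_A$.\qed
\end{theorem}

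\section{Normal subgroup structure of $V_A$}\label{sect5}

Let $G=V_A$. Now $Z_I=\ker(P_I)$ by definition, and it remains to show that $C_I=V_I$. This fact is due to Robert (see \cite[Lemma 3.9]{Rob19} and \cite[Lemma 5.3]{AD}). We prove it by a Hahn--Banach argument in the bidual, for which we claim no novelty.

We use the polar decomposition \cite[Theorem III.4.2]{Tak}: a normal functional $\tau$ on a von Neumann algebra $M$ can be written in exactly one way as $\tau(z)=\omega(zv)$, where $\omega$ is positive and normal, and $v\in M$ is a partial isometry such that $v^*v$ is the support of $\omega$.

\begin{lemma}\label{lem:central}
Let $I$ be an ideal and $x\in I_\sa$. There is a net $(z_\lambda)$ of self-adjoint elements of $x+[I,I]$ such that $\|[z_\lambda,a]\|\to0$ for all $a\in A$.
\end{lemma}
\begin{proof}
We may ignore self-adjointness, since we can pass to real parts. Fix $a_1,\dots,a_n\in A$ and define $\Delta\colon I\to A^n$ by $\Delta(z)=([z,a_k])_{k=1}^n$. It suffices to show that $\Delta([I,I])$ is dense in $\Delta(I)$. By the Hahn--Banach theorem, this amounts to the following: if $f_1,\dots,f_n\in A^*$ and
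\[\tau(z)=\sum_{k=1}^nf_k([z,a_k])\]
vanishes on $[I,I]$, then $\tau$ vanishes on $I$.

The same formula defines $\tau$ as a normal functional on the weak$^*$ closure $M$ of $I$ in $A^{**}$. As $M$ is a direct summand of $A^{**}$, its center commutes with each $a_k$, so $\tau$ vanishes on the center of $M$. By separate weak$^*$ continuity of multiplication, $\tau$ also vanishes on $[M,M]$, so it is invariant under conjugation by the unitaries of $M$. By uniqueness, the partial isometry $v$ in its polar decomposition is central in $M$. Hence $\omega(1)=\omega(v^*v)=\tau(v^*)=0$, and $\tau=0$.
\end{proof}

\begin{theorem}\label{thm:V}
A closed subgroup $H\le V_A$ is normal if and only if $V_I\le H\le\ker(P_I)$ for some perfect ideal $I$, which is then unique. The map $I\mapsto V_I$ is a bijection from the perfect ideals onto the topologically perfect closed normal subgroups of $V_A$.
\end{theorem}
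\begin{proof}
By Theorem~\ref{thm:G}, we need only show that $E(x)\in C_I$ when $I$ is perfect and $x\in I_\sa$. Take $(z_\lambda)$ as in Lemma~\ref{lem:central}. By \eqref{eq:CI} and Lemma~\ref{lem:trotter}(1), every $E(z_\lambda)$ lies in the closed coset $E(x)C_I$. Since $\|e^{\ri z_\lambda}ae^{-\ri z_\lambda}-a\|\le\|[z_\lambda,a]\|$ for $a\in A$, we have $E(z_\lambda)\to\id$. So this coset is $C_I$.
\end{proof}

The proof of Theorem~\ref{thm:A} is complete.

\section{Applications}\label{sect6}

We close by recovering the two other results announced in the introduction of \cite{AD}.

\subsection{Locally AF algebras}
The algebra $A$ is \emph{locally AF} if each finite subset lies arbitrarily close to some finite-dimensional $C^*$-subalgebra. For such $A$, the equality $\ker(P_I)=V_I$ was obtained in \cite[Theorem 2.4]{AD23} using central sequence algebras and a reduction to the separable case. We check it directly.

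\begin{corollary}[{\cite[Theorem B]{AD}}]
If $A$ is locally AF, then $I\mapsto V_I$ is a bijection from the perfect ideals onto all closed normal subgroups of $V_A$. If $A$ is also separable, these correspond to the directed hereditary subsets of a Bratteli diagram of $A$ that contain no infinite path of one-dimensional summands.
\end{corollary}
\begin{proof}
For the first claim it suffices, by Theorem~\ref{thm:V}, to show that every $\phi\in\ker(P_I)$ lies in $V_I$. Given a finite set $F\subseteq A$ and $\varepsilon>0$, choose a unitary $u$ with $\|\phi(a)-uau^*\|<\varepsilon$ for $a\in F$. After arbitrarily small perturbations, we may assume that $F$ and the unitary $u$ lie in a finite-dimensional $C^*$-subalgebra $D\ni1$. Write $D\cap I=pD$ with $p$ a central projection of $D$. The unitary group of $pD$ is connected, so $w=pu+1-p$ lies in $U_I$. The quotient map $\pi\colon A\to A/I$ is isometric on $(1-p)D$, so for $a\in F$,
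\[\|uau^*-waw^*\|=\|(1-p)(uau^*-a)\|=\|\pi(uau^*-\phi(a))\|<\varepsilon.\]
Thus $\|\phi(a)-waw^*\|<2\varepsilon$, and $\phi\in V_I$.

If $A$ is separable, it is the closure of an increasing union of finite-dimensional $C^*$-subalgebras $A_n\ni1$. Every ideal $I$ is the closure of $\bigcup_n(I\cap A_n)$, and ideals correspond bijectively to directed hereditary sets, with $I$ corresponding to the set $\mathcal S$ of summands it contains \cite[Chapter III]{Dav}. A character of $A$ is a compatible sequence of characters of the $A_n$, that is, an infinite path of one-dimensional summands. It is nonzero on $I$ exactly when this path eventually lies in $\mathcal S$. Since every character of $I$ extends to $A$, the second claim follows.
\end{proof}

\subsection{Reduced group $C^*$-algebras}

\begin{corollary}[{\cite[Theorem C]{AD}}]
Let $\Gamma$ be a non-amenable countable discrete group and $A=C_r^*(\Gamma)$. Simplicity of $A$ is equivalent to topological simplicity of $U_A/\T$.
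\end{corollary}
\begin{proof}
Let $A$ be simple. As in \cite{AD}, we use that $A$ then has a unique tracial state \cite{BKKO}, whose kernel is $\overline{[A,A]}$ by \cite[Proposition 2.7]{CP79}. Since $A\ne\C$, it is perfect, and \eqref{eq:CI} gives $U_A=\T\cdot CU_A$. Let $H\supseteq\T$ be a closed normal subgroup of $U_A$. If its level is $0$, then $H$ lies in the center $\C1$ of $A$, so $H=\T$. If its level is $A$, then $H\supseteq CU_A$, so $H=U_A$.

Conversely, suppose that $U_A/\T$ is topologically simple and that $I$ is a nonzero proper ideal. The closed normal subgroup $U_A\cap(I+\C1)$ contains $\T$ and $U_I\not\subseteq\T$, so it equals $U_A$. Hence $A/I=\C$. But $C_r^*(\Gamma)$ has a character only if $\Gamma$ is amenable \cite[Theorem 2.6.8]{BO}, a contradiction.
\end{proof}

\end{document}
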